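\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\ho}{\widehat{\omega}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{A short proof of the regret bound for linear bandits\\ with biased feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the linear bandit problem in which every observation is shifted by an unknown bias depending on the group of the action. Gaucher, Carpentier and Giraud proved that their \textsc{Fair Phased Elimination} algorithm has a worst-case regret of order at most $\kappa_*^{1/3}\log(T)^{1/3}T^{2/3}$, where $\kappa_*$ measures how hard the bias is to estimate. We give a short proof of their finite-time bound, for the same algorithm and under the same assumptions. The stopping rule of the algorithm selects the smaller of two costs. Using this fact at every phase bounds the regret by geometric series, and removes the need to know that the estimated gaps are accurate. The same inequality gives a slightly sharper form of their gap-dependent bound. As a complement, we show that a two-stage procedure attains the worst-case rate without the factor $\log(T)^{1/3}$.
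\end{abstract}

\section{Introduction}

Automated decisions in hiring, lending or admissions are often learned from scores that undervalue one part of the population. A learner who trusts these scores may keep rejecting the best candidates. A learner who wants to correct them must first measure the distortion, and this has a cost. Gaucher, Carpentier and Giraud \cite{GCG} quantified this cost in the following model.

\paragraph{Biased linear bandit problem}
There are $k$ actions, identified with their covariates $x\in\cX\subset\R^d$, and each belongs to a known group $z_x\in\{-1,1\}$. Playing $x_t$ at round $t\le T$ earns the hidden reward $x_t^\top\gamma^*$, and reveals only
\[
y_t=x_t^\top\gamma^*+z_{x_t}\omega^*+\xi_t .
\]
Here $\gamma^*\in\R^d$ and the bias $\omega^*\in\R$ are unknown, and the $\xi_t$ are independent standard Gaussian variables. Fix an action $x^*$ of maximal reward. Performance is measured by the regret
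\[
R_T=\mathbb{E}\Big[\sum_{t\le T}\Delta_{x_t}\Big],\qquad\text{where}\quad \Delta_x=(x^*-x)^\top\gamma^* .
\]

\paragraph{Preliminary discussion}
The bias cancels when two actions of the same group are compared. To compare the groups, one must estimate it, possibly by playing poor actions. Suppose that all remaining candidates have a gap of order at most $\epsilon$. The player can commit to one of them, and lose at most about $T\epsilon$. She can also estimate the bias to precision $\epsilon$, at a cost of about $\kappa\log(T)/\epsilon^2$, where $\kappa$ depends on the data but is bounded by a constant $2\kappa_*$. If she always takes the cheaper option, she pays at most about
\[
T\epsilon\ \wedge\ \frac{\kappa_*\log(T)}{\epsilon^2}.
\]
This quantity is deterministic. Its maximum over $\epsilon$ is $\kappa_*^{1/3}\log(T)^{1/3}T^{2/3}$, and along dyadic values of $\epsilon$ it decays geometrically on both sides of the maximum. Our proof consists in checking that the algorithm of \cite{GCG} behaves like this player.

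\subsection{Related work}

The model, the algorithm and the rates considered here are due to \cite{GCG}. To our knowledge, theirs is the only previous proof of these bounds. A regression model with a systematic group bias is studied in the batch setting in \cite{CS}, and bandits whose bias evolves with past decisions are studied in \cite{FCH}.

The problem is an instance of linear partial monitoring. For globally observable games, rates in $T^{2/3}$ are obtained by separating exploration from exploitation \cite{CT}, by information directed sampling \cite{KLK20,KLK23} and, in the adversarial case, by exploration by optimization \cite{DEC}. These results concern other algorithms, and do not imply the theorem of \cite{GCG}.

Our tools are classical. The use of a single confidence event, and the splitting of the phases at a critical precision, are standard for elimination algorithms; see \cite{AO} and \cite[Chapter 22]{LS}. For unbiased linear bandits, Wagenmaker, Katz-Samuels and Jamieson \cite{WKJ} use designs weighted by estimated gaps, and already stop exploring when the estimated cost of a design exceeds $T\epsilon$.

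\subsection{Contribution and outline}

Our main contribution is a short proof of \cite[Theorem 1]{GCG}. It consists of a union bound, one induction, and one inequality valid for every phase. It uses no result of \cite{GCG}. Beyond elementary facts, it relies only on the Kiefer--Wolfowitz theorem, on which the algorithm itself is built.

Section \ref{sec:algo} recalls the algorithm. Section \ref{sec:worst} states the worst-case bound, and explains which parts of the original argument disappear. Sections \ref{sec:gap} and \ref{sec:log} contain two complements that are not needed for the main result: the gap-dependent bound, and the removal of the logarithmic factor by another procedure. Complete proofs are in Appendix \ref{sec:proofs}. Results of \cite{GCG} are numbered as in its arXiv version.

\subsection{Notations and additional assumptions}

We write $a_x=(x,z_x)\in\R^{d+1}$ and $\theta^*=(\gamma^*,\omega^*)$, and $e_{d+1}$ is the last vector of the canonical basis. As in \cite{GCG}, both groups are non-empty, the vectors $a_x$ span $\R^{d+1}$, and $|x^\top\gamma^*|\le1$ on $\cX$. In particular $0\le\Delta_x\le2$. We take $T\ge2$, so that $\log(T)>0$. Inequalities, maxima $\vee$, minima $\wedge$ and roundings $\lceil\cdot\rceil$ of vectors are understood coordinatewise.

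A \emph{design} is a function $\mu:\cX\to\R_+$. We set $V(\mu)=\sum_x\mu(x)a_xa_x^\top$ and, for $u\in\R^{d+1}$,
\[
\sigma^2_\mu(u)=\sup_{h\in\R^{d+1}}\big\{2u^\top h-h^\top V(\mu)h\big\}.
\]
This equals $u^\top V(\mu)^+u$ if $u$ is in the range of $V(\mu)$, where $^+$ denotes the pseudo-inverse, and $+\infty$ otherwise.

\section{Fair Phased Elimination algorithm}\label{sec:algo}

\subsection{Optimal designs for parameter estimation}

To \emph{play} an integer-valued design $\mu$ is to choose each action $x$ exactly $\mu(x)$ times. Let $\widehat\theta=V(\mu)^+\sum_t y_ta_{x_t}$ be the least squares estimator computed from these rounds alone. When $\sigma_\mu^2(u)$ is finite, $u^\top\widehat\theta$ is Gaussian with mean $u^\top\theta^*$ and variance $\sigma^2_\mu(u)$. Since $V(\lceil n\nu\rceil)\succcurlyeq nV(\nu)$, the definition of $\sigma^2$ gives, for every design $\nu$ and every $n>0$,
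\begin{equation}\label{eq:round}
\sigma^2_{\lceil n\nu\rceil}(u)\le \sigma^2_\nu(u)/n .
\end{equation}

\paragraph{G-optimal design}
A G-optimal design on $\cS\subset\cX$ is a probability $\pi$ on $\cS$ minimizing $\max_{x\in\cS}\sigma^2_\pi(a_x)$. Let $r\le d+1$ be the dimension of the span of $\{a_x:x\in\cS\}$. The Kiefer--Wolfowitz theorem (\cite{KW}, see \cite[Theorem 21.1]{LS}) states that the minimum equals $r$, and that some minimizer has at most $r(r+1)/2$ support points. The algorithm uses minimizers such that
\begin{equation}\label{eq:KW}
\max_{x\in\cS}\sigma^2_\pi(a_x)\le d+1,\qquad |\mathrm{supp}(\pi)|\le (d+1)(d+2)/2 .
\end{equation}

\paragraph{Optimal design for the bias}
For a vector of costs $w\in(0,\infty)^{\cX}$, define
\[
\kappa(w)=\min\Big\{\sum_x\mu(x)w_x:\ \sigma^2_\mu(e_{d+1})\le1\Big\},
\qquad\text{and let}\qquad
\kappa_*=\min_{\pi\text{ probability on }\cX}\sigma^2_\pi(e_{d+1}).
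\]
A \emph{$w$-optimal design} is a minimizer of the first problem with at most $d+1$ support points. Its existence is classical, and Appendix \ref{app:design} recalls the argument. A multiple $s\pi$ of a probability satisfies the constraint exactly when $s\ge\sigma^2_\pi(e_{d+1})$, so $\kappa(1,\dots,1)=\kappa_*$. By definition,
\begin{equation}\label{eq:mono}
w\le cw'\ \Longrightarrow\ \kappa(w)\le c\,\kappa(w'),\qquad\text{and in particular}\qquad w\le2\ \Longrightarrow\ \kappa(w)\le2\kappa_* .
\end{equation}

\subsection{Description of the algorithm}

Algorithm \ref{alg:FPE} is \cite[Algorithm 4]{GCG} with $\delta=1/T$, in lighter notation. It maintains a set $\cX_l$ of \emph{active} actions, which gathers the candidates of the groups not yet discarded, and a vector $\hD^l$ of estimated gaps. Phase $l\ge1$ uses the parameters
\[
\epsilon_l=2^{2-l},\qquad n_l=\frac{2(d+1)}{\epsilon_l^2}\log\big(kl(l+1)T\big),\qquad n'_l=\frac{2}{\epsilon_l^2}\log\big(l(l+1)T\big).
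\]
To \emph{commit} means to play active actions until round $T$, which ends the run. In \cite{GCG}, an empirically best action is used for this. Our bounds hold for any choice.

\begin{algorithm}[ht]
\caption{\textsc{Fair Phased Elimination} \cite{GCG}}\label{alg:FPE}
Start from $\cX_1=\cX$ and $\hD^1=(2,\dots,2)$. While rounds remain, run the phases $l=1,2,\dots$ as follows.

\smallskip
\textbf{G-step.} For each group present in $\cX_l$, take a G-optimal design $\pi$ on its active actions. If too few rounds remain to play $\lceil n_l\pi\rceil$, commit. Otherwise play it, and set $\hy_x=a_x^\top\widehat\theta$ for the active actions of this group. Then let
\[
\cS_l=\big\{x\in\cX_l:\ \hy_{x'}-\hy_x\le3\epsilon_l\ \text{ for all }x'\in\cX_l\text{ with }z_{x'}=z_x\big\},
\]
and initialize $\cX_{l+1}=\cS_l$ and $\hD^{l+1}=\hD^l$.

\smallskip
\textbf{$\Delta$-step} (only if both groups are present in $\cX_l$). Take a $\hD^l$-optimal design $\widehat\mu_l$, and set $\kappa_l=\kappa(\hD^l)$ and $\mu_l=\lceil n_l'\widehat\mu_l\rceil$.
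\begin{enumerate}[label=(\alph*),itemsep=2pt,topsep=3pt]
\item \emph{Stopping rule:} if $\epsilon_l\le(\kappa_l\log(T)/T)^{1/3}$, commit.
\item Otherwise, if fewer than $\sum_x\mu_l(x)$ rounds remain, commit.
\item Otherwise, play $\mu_l$ and set $\ho=e_{d+1}^\top\widehat\theta$. For $x\in\cS_l$, set
\[
\widehat m_x=\hy_x-z_x\ho,\qquad g_x=\max_{x'\in\cS_l}\widehat m_{x'}-\widehat m_x,\qquad \hD^{l+1}_x=2\wedge(g_x+4\epsilon_l).
\]
If all the actions of $\cS_l$ in one group have $g_x\ge4\epsilon_l$, remove this group from $\cX_{l+1}$.
\end{enumerate}
\end{algorithm}

\section{Upper bound on the worst-case regret}\label{sec:worst}

In the following statement, the bounds \eqref{eq:GCG1} and \eqref{eq:GCG2} form Theorem 1 of \cite{GCG}, and \eqref{eq:main} is slightly stronger. The proof is in Appendix \ref{app:worst}.

\begin{thm}\label{thm:worst}
There are numerical constants $C,C',C''$ such that, for all $T\ge2$, Algorithm \ref{alg:FPE} satisfies
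\begin{align}
R_T&\le C\Big(\kappa_*^{1/3}T^{2/3}\log(T)^{1/3}+\sqrt{dT\log(kT)}+d^2\Big)\label{eq:main}\\
&\le C'\Big(\kappa_*^{1/3}T^{2/3}\log(T)^{1/3}+(d\vee\kappa_*)\log(T)+d^2+d\kappa_*^{-1/3}T^{1/3}\log(kT)\log(T)^{-1/3}\Big).\label{eq:GCG1}
\end{align}
Moreover,
\begin{equation}\label{eq:GCG2}
R_T\le C''\kappa_*^{1/3}T^{2/3}\log(T)^{1/3}\qquad\text{if}\quad
T\ge\frac{\big((d\vee\kappa_*)^{3/2}\log(T)\big)\vee d^3}{\sqrt{\kappa_*}}\vee\frac{(d\log(kT))^3}{(\kappa_*\log(T))^2}.
\end{equation}
\end{thm}

The difficulty lies in the total cost of the $\Delta$-steps, which is of order $\sum_l\kappa_l\log(T)/\epsilon_l^2$. The random number $\kappa_l$ can be much smaller than $\kappa_*$. Bias estimation may then continue well below the critical precision
\[
\eta_T=\big(\kappa_*\log(T)/T\big)^{1/3},
\]
so the bound $\kappa_l\le2\kappa_*$ is not sufficient.

To bound this sum, \cite{GCG} applies the stopping rule at the last phase of bias estimation, and shows that the sum is dominated by the corresponding term. This rests on the two-sided comparison
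\[
\kappa(\Delta\vee\epsilon_l)\le\kappa_l\le513\,(1+\epsilon_l/\tau)\,\kappa(\Delta\vee\tau),\qquad\tau>0,
\]
which is obtained by locating the phase at which each action is eliminated, and by controlling the accuracy of its estimated gap (Lemmas 13 and 21 there). The regret is also divided into five terms, delimited by four phase indices, three of which are random.

We instead read the stopping rule as the inequality $T\epsilon_l\le\kappa_l\log(T)/\epsilon_l^2$, and use it at every phase. Whatever its outcome, the $\Delta$-step costs at most a constant times the smaller side, up to rounding. No relation between different $\kappa_l$ is then needed. The two-sided comparison, the elimination times and the random phase indices all disappear, and the final commitment obeys the same inequality as any other phase. We keep from \cite{GCG} the confidence event, the standard guarantee on active actions, and the use of $\hD^l\ge\epsilon_l$ in case (b). All three are proved below.

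The proof also shows that Theorem \ref{thm:worst} does not depend on the quality of the estimated gaps. It only uses $\Delta\vee\epsilon_l\le\hD^l\le2$, so it applies to any update rule ensuring this on the confidence event, including $\hD^l\equiv2$.

\section{Upper bound on the gap-dependent regret}\label{sec:gap}

The accuracy of $\hD^l$ does matter for logarithmic regret. A one-sided estimate, inserted in the same phase-wise inequality, gives the next result. Its proof is in Appendix \ref{app:gap}.

\begin{thm}\label{thm:gap}
Suppose that $x^*$ is the only optimal action, and let $\Delta_{\min}=\min_{x\ne x^*}\Delta_x$ and $\Delta_{\neq}=\min_{x:\,z_x\ne z_{x^*}}\Delta_x$. For a numerical constant $C$ and all $T\ge 2$, Algorithm \ref{alg:FPE} satisfies
\[
R_T\le C\left(\frac{d\log(kT)}{\Delta_{\min}}+\frac{\kappa(\Delta\vee\Delta_{\neq})\log(T)}{\Delta_{\neq}^2}+d^2\right).
\]
\end{thm}

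By \eqref{eq:mono}, this implies \cite[Theorem 2]{GCG}, where $\kappa(\Delta\vee\Delta_{\neq}\vee\eta_T)$ appears in place of $\kappa(\Delta\vee\Delta_{\neq})$. The additional $\eta_T$ comes there from a separate treatment of the runs in which the stopping rule is triggered, which we do not need.

\section{On the logarithmic factor in the worst-case regret}\label{sec:log}

For every $\kappa_*\ge1$ and $d\ge2$, the lower bound of \cite[Theorem 3]{GCG} provides an action set on which every algorithm has worst-case regret at least $\kappa_*^{1/3}T^{2/3}/(8e)$, once $T\ge4^3\kappa_*$. This differs from \eqref{eq:GCG2} by a factor $\log(T)^{1/3}$. The factor can be removed by a variant of explore-then-commit \cite[Chapter 6]{LS}, which needs the bias estimate to be accurate only in expectation. The procedure has two stages, and is interrupted at round $T$.
\begin{enumerate}
\item Play $\lceil(T/\kappa_*)^{2/3}\mu^*\rceil$, where $\mu^*$ is a $(1,\dots,1)$-optimal design, and set $\ho=e_{d+1}^\top\widehat\theta$.
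\item Run the G-steps of Algorithm \ref{alg:FPE} on the corrected observations $y_t-z_{x_t}\ho$. Keep the features $a_x$, but treat $\cX$ as a single group.
\end{enumerate}

\begin{thm}\label{thm:log}
For a numerical constant $C$ and all $T\ge2$, this procedure satisfies
\[
R_T\le C\Big(\kappa_*^{1/3}T^{2/3}+\sqrt{dT\log(kT)}+d^2\Big).
\]
\end{thm}

The proof is in Appendix \ref{app:log}. The lower bound of \cite{GCG} is therefore sharp up to a numerical constant for large $T$. Unlike Algorithm \ref{alg:FPE}, this procedure does not adapt its bias estimation to the gaps.

\section{Conclusion}

Both upper bounds for \textsc{Fair Phased Elimination} follow from one inequality: in each phase, the bias costs at most a constant times the cheaper of estimating it and committing. The worst-case bound requires only valid upper bounds on the gaps, while the gap-dependent bound also uses their accuracy. We have not determined whether a single algorithm can satisfy both Theorem \ref{thm:gap} and Theorem \ref{thm:log}.

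\appendix

\section*{Appendix}

Appendices \ref{app:worst}--\ref{app:log} prove the three theorems. Appendix \ref{app:aux} proves the two lemmas stated along the way, and checks that $w$-optimal designs exist.

\section{Proofs}\label{sec:proofs}

Throughout, we set $D=16(d+1)\log(kT)$ and $q=(d+1)(d+2)$. Since $\epsilon_l=2^{2-l}$, we have for all $\tau>0$
\begin{equation}\label{eq:geom}
\sum_{l\ge1}\epsilon_l=4,\qquad
\sum_{l:\,\epsilon_l\le\tau}\epsilon_l\le2\tau,\qquad
\sum_{l:\,\epsilon_l\ge\tau}\frac1{\epsilon_l}\le\frac2\tau,\qquad
\sum_{l:\,\epsilon_l\ge\tau}\frac1{\epsilon_l^2}\le\frac4{3\tau^2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:worst}}\label{app:worst}

Let $\cE$ be the event that, in every phase $l$, all the estimates computed satisfy $|\hy_x-a_x^\top\theta^*|<\epsilon_l$ and $|\ho-\omega^*|<\epsilon_l$.

\begin{lem}\label{lem:event}
$\mathbb{P}(\cE)\ge1-4/T$.
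\end{lem}

\begin{lem}\label{lem:inv}
On $\cE$, at the start of every phase $l$,
\[
x^*\in\cX_l,\qquad \max_{x\in\cX_l}\Delta_x\le22\epsilon_l,\qquad \Delta\vee\epsilon_l\le\hD^l\le2 .
\]
\end{lem}

The complement of $\cE$ contributes at most $2T\cdot4/T=8$ to $R_T$. From now on we work on $\cE$. Let $r_l$ be the sum of the gaps of the actions played in phase $l$, and let $N_l$ be the number of rounds of its G-step. A commitment is counted in the step where it begins.

Each phase uses at least one round, so $l\le T$ and $l(l+1)T\le T^4$. Together with \eqref{eq:KW}, this gives
\begin{equation}\label{eq:sizes}
n_l'\le\frac{8\log(T)}{\epsilon_l^2},\qquad N_l\le2n_l+q\le\frac{D}{\epsilon_l^2}+q .
\end{equation}

\paragraph{Bound on one phase}
Set $b_l=0$ if phase $l$ has no $\Delta$-step, and otherwise
\[
b_l=T\epsilon_l\wedge\frac{\kappa_l\log(T)}{\epsilon_l^2}.
\]
We claim that
\begin{equation}\label{eq:key}
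r_l\le44\,\epsilon_lN_l+176\,b_l .
\end{equation}
The G-step plays only active actions, so it costs at most $22\epsilon_lN_l$ by Lemma \ref{lem:inv}. Suppose that a $\Delta$-step follows. Its stopping rule is the inequality $T\epsilon_l\le\kappa_l\log(T)/\epsilon_l^2$.

In case (a), we therefore have $b_l=T\epsilon_l$, and the commitment costs at most $22T\epsilon_l=22b_l$.

In cases (b) and (c), we have $b_l=\kappa_l\log(T)/\epsilon_l^2$. The step costs at most $22\epsilon_l\sum_x\mu_l(x)$ in case (b), and exactly $\sum_x\mu_l(x)\Delta_x$ in case (c). As $\Delta\vee\epsilon_l\le\hD^l$, both costs are at most
\[
22\sum_x\mu_l(x)\hD^l_x\ \le\ 22\big(n_l'\kappa_l+2(d+1)\big)\ \le\ 22\big(8b_l+\epsilon_lN_l\big).
\]
The first inequality holds because $\widehat\mu_l$ has at most $d+1$ support points and $\hD^l\le2$. The second uses \eqref{eq:sizes}, and the fact that both designs of the G-step were played in full, so that $\epsilon_lN_l\ge2\epsilon_ln_l\ge2(d+1)$. This proves \eqref{eq:key}.

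\paragraph{Sum over the phases}
We have $N_l\le T$ and $b_l\le T\epsilon_l$. We also have \eqref{eq:sizes}, and $\kappa_l\le2\kappa_*$ by \eqref{eq:mono}. Hence \eqref{eq:key} gives two deterministic bounds:
\[
r_l\le220\,T\epsilon_l
\qquad\text{and}\qquad
r_l\le\frac{44D}{\epsilon_l}+\frac{352\,\kappa_*\log(T)}{\epsilon_l^2}+44q\epsilon_l .
\]
Let $\tau=\eta_T\vee\sqrt{D/T}$, so that $D\le T\tau^2$ and $\kappa_*\log(T)\le T\tau^3$. We use the first bound when $\epsilon_l\le\tau$, and the second otherwise. By \eqref{eq:geom},
\[
R_T\le8+440\,T\tau+\frac{88D}{\tau}+\frac{470\,\kappa_*\log(T)}{\tau^2}+176q\le1000\,T\tau+180q .
\]
Since $T\tau=T\eta_T\vee\sqrt{DT}$ and $T\eta_T=\kappa_*^{1/3}T^{2/3}\log(T)^{1/3}$, this proves \eqref{eq:main}.

\paragraph{Conclusion}
The bound \eqref{eq:GCG1} follows from $2\sqrt{dT\log(kT)}\le T\eta_T+d\log(kT)/\eta_T$. The condition in \eqref{eq:GCG2} implies $d^2\le\kappa_*^{1/3}T^{2/3}\le2T\eta_T$ and $d\log(kT)\le T\eta_T^2$. Each of the three terms in \eqref{eq:main} is then at most $2T\eta_T$, which proves \eqref{eq:GCG2}. \qed

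\subsection{Proof of Theorem \ref{thm:gap}}\label{app:gap}

We again work on $\cE$, and sum \eqref{eq:key}.

\paragraph{Bound on the terms $\epsilon_lN_l$}
If $22\epsilon_l<\Delta_{\min}$, then $\cX_l=\{x^*\}$ by Lemma \ref{lem:inv}, so there is no $\Delta$-step and $r_l=0$. By \eqref{eq:geom} and \eqref{eq:sizes}, the sum of $\epsilon_lN_l$ over the other phases is at most $44D/\Delta_{\min}+4q$.

\paragraph{Bound on the terms $b_l$}
Consider a phase $l$ with a $\Delta$-step. All earlier phases went through case (c) and kept both groups. We first show that
\begin{equation}\label{eq:acc}
\hD^l\le17(\Delta\vee\epsilon_l),
\end{equation}
by a shortened form of the argument for \cite[Lemmas 13 and 21]{GCG}. Given $x\in\cX$, let $j$ be the largest index $j\le l$ with $x\in\cX_j$. Then $\hD^l_x=\hD^j_x\le\Delta_x+16\epsilon_j$. Indeed, the inequality is clear if $j=1$, and follows from \eqref{eq:g} below, applied at phase $j-1$, if $j>1$. If $j=l$, we obtain \eqref{eq:acc} at $x$. If $j<l$, then in phase $j$ some active $x'$ of the same group had $\hy_{x'}-\hy_x>3\epsilon_j$. On $\cE$ this forces $\Delta_x>\epsilon_j$, and \eqref{eq:acc} holds at $x$ again.

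Both groups are present in $\cX_l$, so $\Delta_{\neq}\le22\epsilon_l$. It follows that $\Delta\vee\epsilon_l\le(22\epsilon_l/\Delta_{\neq})(\Delta\vee\Delta_{\neq})$. By \eqref{eq:mono} and \eqref{eq:acc}, we get $\kappa_l\le374\,\epsilon_l\,\kappa(\Delta\vee\Delta_{\neq})/\Delta_{\neq}$. Therefore
\[
\sum_lb_l\le\frac{374\,\kappa(\Delta\vee\Delta_{\neq})\log(T)}{\Delta_{\neq}}\sum_{l:\,\epsilon_l\ge\Delta_{\neq}/22}\frac1{\epsilon_l}
\le374\cdot44\,\frac{\kappa(\Delta\vee\Delta_{\neq})\log(T)}{\Delta_{\neq}^2}.
\]
We conclude by inserting the two bounds in \eqref{eq:key}, and adding $8$ for the complement of $\cE$. \qed

\subsection{Proof of Theorem \ref{thm:log}}\label{app:log}

Let $n=(T/\kappa_*)^{2/3}$. The design $\mu^*$ has mass $\kappa_*$, so the first stage costs at most $2(n\kappa_*+d+1)$. If it exhausts the budget, we are done. Otherwise \eqref{eq:round} gives $\mathbb{E}|\ho-\omega^*|\le n^{-1/2}$.

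Condition on the first stage. The corrected observations equal $a_{x_t}^\top\widetilde\theta+\xi_t$, with $\widetilde\theta=(\gamma^*,\omega^*-\ho)$. The corresponding gaps $\widetilde\Delta_x=\max_{x'}(a_{x'}-a_x)^\top\widetilde\theta$ satisfy
\[
\Delta_x\le(2\wedge\widetilde\Delta_x)+2|\ho-\omega^*| .
\]
By the proof of Lemma \ref{lem:event}, with probability at least $1-4/T$, all estimates of every phase $l$ satisfy $|\hy_x-a_x^\top\widetilde\theta|<\epsilon_l$. On this event a maximizer of $a_x^\top\widetilde\theta$ is never removed, and the actions surviving phase $l$ have $\widetilde\Delta_x\le5\epsilon_l$. Thus $2\wedge\widetilde\Delta_x\le10\epsilon_l$ for every action played in phase $l$, including $l=1$.

We still have $N_l\le T\wedge(D\epsilon_l^{-2}+q)$, so \eqref{eq:geom} with $\tau=\sqrt{D/T}$ gives $\sum_l\epsilon_lN_l\le4\sqrt{DT}+4q$. Altogether,
\[
R_T\le2(n\kappa_*+d+1)+2Tn^{-1/2}+40\big(\sqrt{DT}+q\big)+8 .
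\]
The result follows, since $n\kappa_*=Tn^{-1/2}=\kappa_*^{1/3}T^{2/3}$. \qed

\subsection{Auxiliary lemmas}\label{app:aux}

\subsubsection{Proof of Lemma \ref{lem:event}}

Each design, and whether it is played, is determined by the earlier observations. Conditionally on these, the estimates it produces are Gaussian and unbiased. By \eqref{eq:round} and \eqref{eq:KW}, in phase $l$ the variance of $\hy_x$ is at most $(d+1)/n_l$, and that of $\ho$ is at most $1/n_l'$. A centered Gaussian variable of variance at most $v$ has modulus at least $\epsilon_l$ with probability at most $2\exp(-\epsilon_l^2/(2v))$. A phase computes at most one estimate per action and one estimate of the bias, so
\[
1-\mathbb{P}(\cE)\le\sum_{l\ge1}\left(k\cdot\frac{2}{kl(l+1)T}+\frac{2}{l(l+1)T}\right)=\frac4T .
\]
This proves the lemma. \qed

\subsubsection{Proof of Lemma \ref{lem:inv}}

The claims hold for $l=1$, since $\epsilon_1=2$. Assume that they hold for $l$, and that phase $l+1$ starts. For active actions $x,x'$ of the same group, the bias cancels, and $\hy_{x'}-\hy_x$ is within $2\epsilon_l$ of $\Delta_x-\Delta_{x'}$. Hence $x^*\in\cS_l$.

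If only one group is present, comparison with $x'=x^*$ gives $\Delta_x\le5\epsilon_l=10\epsilon_{l+1}$ on $\cX_{l+1}=\cS_l$. Since $\hD^{l+1}=\hD^l$, the claims hold for $l+1$.

If both groups are present, case (c) occurred. We have $|\widehat m_x-x^\top\gamma^*|<2\epsilon_l$ on $\cS_l$, and this set contains $x^*$, so
\begin{equation}\label{eq:g}
|g_x-\Delta_x|<4\epsilon_l\qquad\text{for all }x\in\cS_l .
\end{equation}
This gives the three claims. First, $g_{x^*}<4\epsilon_l$, so the group of $x^*$ is kept. Second, if $x\in\cX_{l+1}$, its group contains some $x'\in\cS_l$ with $g_{x'}<4\epsilon_l$. Then $g_x=g_{x'}+\hy_{x'}-\hy_x<7\epsilon_l$, and $\Delta_x<11\epsilon_l=22\epsilon_{l+1}$. Third, by \eqref{eq:g} and $g_x\ge0$, each updated coordinate $2\wedge(g_x+4\epsilon_l)$ lies between $\Delta_x\vee\epsilon_{l+1}$ and $2$. The other coordinates are unchanged. \qed

\subsubsection{Existence of $w$-optimal designs}\label{app:design}

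This paragraph only ensures that the algorithm is well defined. It is the linear programming form \cite{HJ} of Elfving's theorem \cite{Elf}. Minimize $\sum_x\sqrt{w_x}\,|\beta_x|$ subject to $\sum_x\beta_xa_x=e_{d+1}$. In the positive and negative parts of $\beta$, this is a feasible linear program with $d+1$ equality constraints and a non-negative objective. It thus has a solution $\beta$ with at most $d+1$ non-zero coordinates. Let $s>0$ be its value.

The design $\mu(x)=s|\beta_x|/\sqrt{w_x}$ has cost $\sum_x\mu(x)w_x=s^2$, and
\[
\sigma^2_\mu(e_{d+1})=\sup_h\sum_x\big(2\beta_xa_x^\top h-\mu(x)(a_x^\top h)^2\big)\le\sum_{x:\,\beta_x\ne0}\frac{\beta_x^2}{\mu(x)}=1 .
\]
Conversely, suppose that $\sigma^2_\nu(e_{d+1})\le1$. Then $\beta'_x=\nu(x)\,a_x^\top V(\nu)^+e_{d+1}$ is feasible for the program, and the Cauchy--Schwarz inequality gives
\[
s^2\le\Big(\sum_x\sqrt{w_x}\,|\beta'_x|\Big)^2\le\sigma^2_\nu(e_{d+1})\sum_x\nu(x)w_x\le\sum_x\nu(x)w_x .
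\]
Hence $\mu$ is $w$-optimal. \qed

\end{document}
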